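\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\Mode}{\operatorname{Mode}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title{The mode-median-mean inequality for stable laws\\ and the Thorin class}
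\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in the Thorin class on the real line, skewness passes from the L\'evy measure to the distribution. If the L\'evy measure is not symmetric and its right tail dominates its left tail, then $\PP(X>m+y)>\PP(X<m-y)$ for all $y>0$, where $m$ is the median, and the strict ``mode-median-mean'' inequality holds. Tail domination is also necessary for the comparison about the median to hold at all times along the associated L\'evy process. The theorem covers all stable, generalized hyperbolic, CGMY and Meixner distributions with positive asymmetry, all generalized gamma convolutions, a large class of indefinite Gaussian quadratic forms, and independent sums of these. In particular, it proves a conjecture of Simon on positive stable laws. Under the same condition on the L\'evy measure, we show that the median of any self-decomposable law is at most its mean, although its mode may exceed its median. We also bound the distance between the mean and the median of an arbitrary linear combination of gamma random variables, with optimal constants.
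\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Self-decomposable laws and the Thorin class}

Many standard models for skewed data are infinitely divisible, and are specified by a characteristic function rather than by a density. We say that $X$ has triplet $(\gamma,\sigma^2,\nu)$ if
\[
\EE[e^{\ii vX}]=\exp\left(\ii\gamma v-\frac{\sigma^2v^2}{2}+\int_{\R}\big(e^{\ii vx}-1-\ii v\chi(x)\big)\,\nu(\rd x)\right),\qquad v\in\R,
\]
where $\chi(x)=(-1)\vee(x\wedge1)$ and $\nu$ is the L\'evy measure. Suppose that $\nu(\rd x)=k(x)|x|^{-1}\rd x$. The law of $X$ is \emph{self-decomposable}, written $X\in\cL$, if $k(x)$ and $k(-x)$ are non-increasing functions of $x>0$. It belongs to the \emph{Thorin class}, written $X\in\cT$, if these two functions are completely monotone. Members of $\cT$ are also called extended generalized gamma convolutions, and those supported in $[0,\infty)$ are the generalized gamma convolutions (GGC). We write $\Gamma(r,1)$ for the gamma distribution with shape $r$ and unit scale. Throughout, $N$ is standard normal, $\cE,\cE_0,\cE_1,\ldots$ are standard exponential, and these variables are independent of each other and of all others.

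We shall use two classical facts.
\begin{itemize}
\item[(F1)] Every non-degenerate law in $\cL$ has a density, and this density is unimodal: it is non-decreasing to the left of some point, called a mode, and non-increasing to the right of it. See \cite{y78} and \cite[Theorems 27.13 and 53.1]{sato}.
\item[(F2)] The class $\cT$ is the weak closure of the set of laws of finite linear combinations, with real coefficients, of independent gamma random variables. See \cite{t78} and \cite[Chap.~7]{bond}.
\end{itemize}
Let $\Med(X)=\inf\{x:\PP(X\leq x)\geq1/2\}$. By (F1), the cumulative distribution function (cdf) of a non-degenerate $X\in\cL$ takes the value $1/2$ exactly once. For non-degenerate $X\in\cT$ the mode is unique too (Lemma \ref{lem:shape}), and we denote it by $\Mode(X)$.

The Thorin class contains the stable, tempered stable, variance-gamma (VG), generalized hyperbolic (GH) and Meixner distributions, and the laws of all quadratic forms in centred Gaussian vectors. The gamma, lognormal, Pareto, generalized inverse Gaussian and McKay Type I distributions are GGC; see \cite{bond}.

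\subsection{The ordering of the mode, median and mean}

A distribution that is skewed to the right is expected to satisfy
\begin{equation}\label{eq:mmm}
\Mode(X)<\Med(X)<\EE[X].
\end{equation}
This can fail for unimodal laws with positive third central moment \cite{abadir}. The classical sufficient conditions are due to Groeneveld and Meeden \cite{gm77} and van Zwet \cite{vz79}. The condition of van Zwet, which is the more general of the two, is
\begin{equation}\label{eq:vz}
\PP(X>\Med(X)+y)\geq\PP(X<\Med(X)-y),\qquad y>0.
\end{equation}
It says much more than \eqref{eq:mmm}, since it compares the two halves of the distribution at every distance from the median. It is also hard to check when neither the median nor the cdf is explicit.

Progress has therefore been made mostly one family at a time. For the gamma distribution, Chen and Rubin \cite{cr86} showed that
\begin{equation}\label{eq:cr}
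r-\tfrac13<\Med(G)<r,\qquad G\sim\Gamma(r,1),\quad r>0,
\end{equation}
and $r-\Med(G)\to1/3$ as $r\to\infty$; see also \cite{bp06}. Gaunt and Ouimet \cite{go26} recently settled five conjectures of Gaunt and Merkle \cite{gm21} on medians. They deduced \eqref{eq:mmm} for the McKay Type I distribution and for the VG and GH distributions with positive asymmetry, the GH case being treated through inequalities for modified Bessel functions. They report that they could not verify the classical sufficient conditions for these families.

Less is known in the absence of an explicit density. For positive $\alpha$-stable laws, Simon \cite[Section 6]{s14} proved that the mode lies below the median for part of the range of $\alpha$, and conjectured that this is so for all $\alpha\in(0,1)$. The explicit case $\alpha=1/2$ is studied further in \cite{knpw}. Bounds for modes of one-sided self-decomposable laws go back to Wolfe \cite{w71} and Sato and Yamazato \cite{sy78}. Kwapie\'n \cite{kw94} deduced from Ehrhard's inequality that the median of a convex function of a Gaussian vector is at most its mean. A gamma variable is a convex function of a normal one \cite{vz64}, so Ehrhard's inequality also gives a route to \eqref{eq:vz} for GGC. That route is closed to laws with negative jumps, because a convex function of a Gaussian vector has a sub-Gaussian left tail. We know of no earlier proof of \eqref{eq:mmm} for two-sided stable laws.

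\subsection{Summary of our contributions and outline of the paper}

The natural way to say that the \emph{jumps} of $X$ are skewed to the right is
\begin{equation}\label{eq:S}
\Delta(u):=\nu((u,\infty))-\nu((-\infty,-u))\geq0,\qquad u>0.
\end{equation}
This can usually be read off from the parameters. Our main result, Theorem \ref{thm:main}, is that \eqref{eq:S} implies both \eqref{eq:vz} and \eqref{eq:mmm} for every non-symmetric law in the Thorin class. No moment assumption is needed, except to define the mean. Corollary \ref{cor:iff} shows that \eqref{eq:S} is exactly the condition for \eqref{eq:vz} to hold along the whole convolution semigroup. Corollary \ref{cor:examples} lists special cases, which include Simon's conjecture and the mode-median-mean inequalities of \cite{go26}. Theorem \ref{thm:sd} extends the median-mean inequality to all self-decomposable laws satisfying \eqref{eq:S}. Theorem \ref{thm:bounds} extends the lower bound in \eqref{eq:cr}, and the VG lower bound of \cite{go26}, to linear combinations of any number of gamma variables.

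The idea of the proof is that there are two ways to make $\nu$ symmetric: one can lighten its right tail, or one can load its left tail. We do not claim that either operation always reduces the skewness of the law. We show that, at a point where the desired inequality is most violated, \emph{at least one of the two} does so. A minimum principle then pushes the worst case to a symmetric law, where there is no violation. For the median and the mean, this alternative follows from unimodality. For \eqref{eq:vz} and for the mode, it follows from a sign pattern of second differences of the density (Lemma \ref{lem:three}).

That lemma rests on a factorization into a mixture of exponential laws and a sum of exponential variables. The factorization was introduced by Simon \cite{s15} in the one-sided case and by Kwa\'snicki \cite{k20} in general, to prove that stable densities are bell-shaped. The proof of Theorem \ref{thm:bounds} differentiates the cdf in the coefficients and appeals to unimodality, a technique of Bock et al.\ \cite{bdhp} and Sz\'ekely and Bakirov \cite{sb03}.

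The results are stated in Section \ref{sec:results}. Section \ref{sec:aux} contains four lemmas, and Section \ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $X\in\cT$, and suppose that its L\'evy measure satisfies \eqref{eq:S} and is not symmetric. Then
\begin{equation}\label{eq:main1}
\PP(X>\Med(X)+y)>\PP(X<\Med(X)-y),\qquad y>0,
\end{equation}
and
\begin{equation}\label{eq:main2}
\Mode(X)<\Med(X).
\end{equation}
Moreover, $\Med(X)<\EE[X]$ whenever $\EE[X]$ is defined, the value $+\infty$ being allowed.
\end{theorem}

If $\nu$ is symmetric, then $X$ is symmetric about $\gamma$ and equality holds in \eqref{eq:vz}. If \eqref{eq:S} is reversed, the theorem applies to $-X$. The hypothesis \eqref{eq:S} is the right one, in the following sense.

\begin{corollary}\label{cor:iff}
Let $(L_t)_{t\geq0}$ be a L\'evy process with L\'evy measure $\nu$, such that $L_1\in\cT$ is non-degenerate. Then $L_t$ satisfies van Zwet's condition \eqref{eq:vz} for every $t>0$ if and only if $\nu$ satisfies \eqref{eq:S}.
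\end{corollary}

For a real symmetric matrix $A\neq0$, let $\lambda_1^+\geq\lambda_2^+\geq\cdots$ be its positive eigenvalues, and let $\lambda_1^-\geq\lambda_2^-\geq\cdots$ be the absolute values of its negative eigenvalues. Both lists count multiplicities and are continued indefinitely by zeros. We write $Q_A=\xi^{\top}A\xi$, where $\xi$ is a standard Gaussian vector.

\begin{corollary}\label{cor:examples}
The hypotheses, and hence the conclusions, of Theorem \ref{thm:main} hold in each of the following cases.
\begin{enumerate}
\item $X$ is stable with index $0<\alpha<2$ and skewness parameter $0<\beta\leq1$.
\item $X$ is a non-degenerate GGC.
\item $X=\mu+\beta Z+\sqrt{Z}N$, where $\beta>0$ and $Z$ is a non-degenerate GGC. This includes every GH distribution with $\beta>0$, together with the limiting VG and skew Student cases.
\item $X$ is tempered stable, with $k(\pm x)=c_{\pm}x^{-\alpha}e^{-\ell_{\pm}x}$ for $x>0$, where $0\leq\alpha<2$, $c_+\geq c_->0$, $0<\ell_+\leq\ell_-$ and $(c_+,\ell_+)\neq(c_-,\ell_-)$. The case $c_+=c_-$ is the CGMY family.
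\item $X$ is Meixner, with $k(x)=\delta e^{bx/a}/\sinh(\pi|x|/a)$, where $a,\delta>0$ and $0<b<\pi$.
\item $X=Q_A$, where $\lambda_1^+\cdots\lambda_j^+\geq\lambda_1^-\cdots\lambda_j^-$ for all $j\geq1$, and the two lists are not identical.
\item $X$ is a finite sum of independent random variables of the above types.
\end{enumerate}
\end{corollary}

The case $\alpha<1$, $\beta=1$ of part 1 gives the conjecture of \cite{s14}. Parts 2 and 3 contain \cite[Corollary 2.8]{go26} and strengthen it to \eqref{eq:main1}.

\begin{remark}
In terms of the quantile function, \eqref{eq:main1} reads
\[
F^{-1}(p)+F^{-1}(1-p)>2\Med(X),\qquad 0<p<1/2.
\]
Thus Bowley's coefficient of skewness is positive, and so is its analogue at every quantile level. Also, if $U$ is uniform on $(0,1)$, then $F^{-1}(U)-\Med(X)$ dominates the symmetric variable $(F^{-1}(U)-F^{-1}(1-U))/2$. Hence $\Med(X+Y)\geq\Med(X)+\Med(Y)$ for independent $X$ and $Y$ as in Theorem \ref{thm:main}.
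\end{remark}

The comparison of the median with the mean does not need complete monotonicity.

\begin{theorem}\label{thm:sd}
Let $X\in\cL$ have a finite mean and a L\'evy measure satisfying \eqref{eq:S}. Then $\PP(X\leq\EE[X])\geq1/2$, that is, $\Med(X)\leq\EE[X]$. In particular, this holds for every non-negative self-decomposable random variable with finite mean.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} does not extend to $\cL$. The generalized Dickman distribution has $k=\theta\ind_{(0,1]}$, and its density on $(0,1]$ is $e^{-\gamma_E\theta}x^{\theta-1}/\Gamma(\theta)$, where $\gamma_E$ is Euler's constant \cite[Chap.~4]{abt}. For $\theta>1$ every mode is therefore at least $1$. However, $\PP(X\leq1)=e^{-\gamma_E\theta}/\Gamma(\theta+1)\to e^{-\gamma_E}>0.56$ as $\theta\downarrow1$. So the mode exceeds the median when $\theta$ is slightly larger than $1$. Likewise, Theorem \ref{thm:sd} does not extend to all infinitely divisible laws, since a Poisson variable with mean in $(\log2,1)$ has median $1$.
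\end{remark}

Our last theorem limits how far the median can fall below the mean. The bounds do not depend on the number of terms or on the shape parameters, and \eqref{eq:S} is not assumed.

\begin{theorem}\label{thm:bounds}
Let $X=\sum_{i=1}^n(a_iG_i-b_iG_i')$, where $a_i,b_i\geq0$, the $2n$ variables $G_i,G_i'$ are independent, and $G_i,G_i'\sim\Gamma(r_i,1)$. Let $d>0$ be such that $a_i-b_i\leq d$ for all $i$. Then
\[
\Med(X)>\EE[X]-\frac d2.
\]
If in addition $b_1=\cdots=b_n=0$, then $\Med(X)>\EE[X]-d/3$. The constants $1/2$ and $1/3$ are best possible.
\end{theorem}

\begin{corollary}\label{cor:quad}
For every real symmetric matrix $A\neq0$,
\[
\min_{i\geq1}(\lambda_i^+-\lambda_i^-)\leq\tr A-\Med(Q_A)\leq\max_{i\geq1}(\lambda_i^+-\lambda_i^-).
\]
If $A$ is positive semidefinite, then $\tr A-\frac23\lambda_1^+<\Med(Q_A)<\tr A$.
\end{corollary}

\section{Auxiliary results}\label{sec:aux}

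The first lemma is a special case of the factorization in \cite{k20}. We include its short proof.

\begin{lemma}\label{lem:factor}
Let $X=\sum_{i=1}^na_iG_i$, where $a_i\in\R\setminus\{0\}$ and the $G_i\sim\Gamma(r_i,1)$ are independent. Then there are a real random variable $R$, an integer $\ell\geq0$ and non-zero constants $c_1,\ldots,c_\ell$ such that
\[
X\stackrel{d}{=}R\,\cE_0+c_1\cE_1+\cdots+c_\ell\cE_\ell.
\]
\end{lemma}

\begin{proof}
Let $U(s)=\sum_ir_i\ind\{a_is\geq1\}$ for $s\in\R$. Direct integration shows that, for non-real $z$,
\begin{equation}\label{eq:exp.rep}
\prod_{i=1}^n(1-a_iz)^{-r_i}=\exp\left(\int_{\R}\frac{z}{s-z}\,\frac{U(s)}{|s|}\,\rd s\right).
\end{equation}
The function $U$ is bounded, vanishes near $0$, and is non-decreasing in $|s|$ on each half-line. Hence its integer part has the form $\sum_{j=1}^{\ell}\ind\{c_js\geq1\}$, and contributes the factor $\prod_j(1-c_jz)^{-1}$ to \eqref{eq:exp.rep}. Let $\Psi(z)$ be the factor contributed by the fractional part $U_0$ of $U$. Since $0\leq U_0\leq1$, we have, for $\operatorname{Im}z>0$,
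\[
\operatorname{Im}\log\Psi(z)=\int_{\R}\frac{\operatorname{Im}z}{|s-z|^2}\operatorname{sgn}(s)U_0(s)\,\rd s\in[-\arg z,\pi-\arg z].
\]
Thus $\operatorname{Im}(z\Psi(z))\geq0$ in the upper half-plane. Also $\Psi(\bar z)=\overline{\Psi(z)}$, and $\Psi$ is analytic near $0$ with $\Psi(0)=1$. So $w\mapsto-\Psi(1/w)/w$ has non-negative imaginary part in the upper half-plane and is asymptotic to $-1/w$ at infinity. By Nevanlinna's representation theorem, it equals $\EE[(R-w)^{-1}]$ for some real random variable $R$. This means that $\Psi(z)=\EE[(1-Rz)^{-1}]$. Taking $z=\ii v$ identifies the characteristic functions.
\end{proof}

For a function $f$ on $\R$, and for $y>0$ and $c\in\R$, we write
\[
W_{y,c}f(x)=f(x+y)+f(x-y)-2cf(x).
\]

\begin{lemma}\label{lem:three}
Let $f$ be the unimodal density of a non-degenerate $X\in\cT$, and let $y>0$ and $c\leq1$. There are no points $x_1<x_2<x_3$, with $f$ continuous at each of $x_j$ and $x_j\pm y$, such that
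\[
W_{y,c}f(x_1)<0,\qquad W_{y,c}f(x_2)>0,\qquad W_{y,c}f(x_3)<0.
\]
\end{lemma}

\begin{proof}
Call a bounded, almost everywhere continuous function $w$ \emph{admissible} if there is an interval $I$, possibly empty or unbounded, such that $w\leq0$ a.e.\ on $I$ and $w\geq0$ a.e.\ off $I$. A bounded continuous function is admissible exactly when it does not take the signs $-,+,-$ at three increasing points: take $I$ to be the convex hull of $\{w<0\}$. The absence of this pattern is preserved by pointwise limits.

We first check that, if $w$ is admissible and $a\neq0$, then the continuous function $\tilde w(x)=\EE[w(x-a\cE)]$ is admissible. By reflection we may take $a>0$, in which case
\[
ae^{x/a}\tilde w(x)=\int_{-\infty}^xe^{z/a}w(z)\,\rd z.
\]
Suppose that $\tilde w$ has the signs $-,+,-$ at $x_1<x_2<x_3$. Then the integrals of $e^{z/a}w(z)$ over $(-\infty,x_1)$, $(x_1,x_2)$ and $(x_2,x_3)$ have the signs $-,+,-$. So $I$ meets the first and third intervals and therefore contains the second, which is a contradiction. By iteration and the central limit theorem, $x\mapsto\EE[w(x-\sqrt\eps N)]$ is admissible as well, for every $\eps>0$.

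Next let $g$ be the density of $R\,\cE_0$, where $R$ takes finitely many values, all non-zero and of both signs. On each half-line $g$ is a positive combination of exponential functions. It is thus log-convex and increasing on $(-\infty,0)$, and log-convex and decreasing on $(0,\infty)$. For $|x|>y$, convexity and $c\leq1$ give $W_{y,c}g(x)\geq0$. On $(0,y)$, the function
\[
\frac{W_{y,c}g(x)}{g(x)}=\frac{g(x+y)}{g(x)}+\frac{g(x-y)}{g(x)}-2c
\]
is non-decreasing. Indeed, the first ratio is non-decreasing by log-convexity, and the second has an increasing numerator and a decreasing denominator. In the same way, the function is non-increasing on $(-y,0)$. Hence $W_{y,c}g$ is admissible.

By (F2) and Lemma \ref{lem:factor}, $X$ is a weak limit of variables $X_n$ of the form $R\,\cE_0+\sum_jc_j\cE_j$, and after a further approximation we may take $R$ as in the last paragraph. Since $W_{y,c}$ commutes with convolution, $W_{y,c}f_{n,\eps}$ is admissible, where $f_{n,\eps}$ is the density of $X_n+\sqrt\eps N$. As $n\to\infty$, $f_{n,\eps}$ converges pointwise to the density of $X+\sqrt\eps N$. As $\eps\downarrow0$, the latter converges to $f$ at each continuity point of $f$. The lemma follows.
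\end{proof}

Parts (i) and (ii) of the next lemma are known in substance (compare \cite{sy78,k20}), and are proved here for completeness. Parts (iii) and (iv) supply the alternative described in the introduction.

\begin{lemma}\label{lem:shape}
Let $f$ be the unimodal density of a non-degenerate $X\in\cT$.
\begin{itemize}
\item[(i)] There is no open interval on which $f$ is a positive constant. In particular, the mode $M$ is unique.
\item[(ii)] The density $f$ is infinitely differentiable outside at most one point.
\end{itemize}
Suppose also that $\sigma>0$, so that $f$ is smooth and positive on $\R$.
\begin{itemize}
\item[(iii)] If $y>0$, $c\leq1$ and $W_{y,c}f(x_0)=0$, then $W_{y,c}f\geq0$ on at least one of $(-\infty,x_0]$ and $[x_0,\infty)$.
\item[(iv)] We have $f''(M)<0$. With $\theta=-f(M)/f''(M)$, the function $f+\theta f''$ is non-negative on at least one of $(-\infty,M]$ and $[M,\infty)$.
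\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $f$ is a positive constant on an open interval $J$. Since $f$ has countably many discontinuities, we can choose $x_2$ and $y>0$ so that $x_2,x_2\pm y\in J$ and $f$ is continuous at every point of $x_2+y\Z$. The sequence $(f(x_2+ny))_{n\geq0}$ begins with two equal positive terms and tends to $0$, so it is not convex. Hence $W_{y,1}f(x_3)<0$ at some lattice point $x_3>x_2$. Similarly, $W_{y,1}f(x_1)<0$ at some lattice point $x_1<x_2$. For $c$ slightly below $1$ these inequalities persist, while $W_{y,c}f(x_2)>0$. This contradicts Lemma \ref{lem:three}.

(ii) By Bernstein's theorem, there is a measure $\tau$ on $\R\setminus\{0\}$ such that $k(\pm x)=\int_{\pm a>0}e^{-x/|a|}\tau(\rd a)$ for $x>0$. The characteristic function $\varphi$ of $X$ satisfies
\[
|\varphi(v)|=\exp\left(-\frac{\sigma^2v^2}{2}-\frac12\int\log(1+a^2v^2)\,\tau(\rd a)\right).
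\]
If $\sigma>0$ or $\tau$ is infinite, this decays faster than every power of $|v|$, and $f$ is smooth on $\R$. Otherwise $\varphi(v)=e^{\ii\gamma_0v}\varphi_0(v)$ for some $\gamma_0\in\R$, where $\varphi_0(v)=\exp(-\int\log(1-\ii av)\,\tau(\rd a))$. As $\tau$ is finite, $|\varphi_0^{(j)}(v)|\leq C_j|v|^{-j}$ for all $j\geq0$ and $v\neq0$. Let $\zeta$ be smooth, compactly supported and equal to $1$ near $0$. The inverse Fourier transform of $\zeta\varphi_0$ is smooth. That of $(1-\zeta)\varphi_0$, multiplied by $x^j$, is of class $C^{j-2}$ for each $j\geq2$. Thus $f$ is smooth off $\gamma_0$.

(iii) Otherwise $W_{y,c}f$ is negative at some $x_1<x_0$ and at some $x_3>x_0$. Lowering $c$ slightly preserves this and makes $W_{y,c}f(x_0)$ positive, contrary to Lemma \ref{lem:three}.

(iv) Write $f=h*\phi$, where $\phi$ is the centred normal density with variance $\sigma^2/2$ and $h$ is the smooth unimodal density of the law with triplet $(\gamma,\sigma^2/2,\nu)$. Let $M'$ be the mode of $h$. Using $\int h'(z)\phi(M-z)\,\rd z=f'(M)=0$, we get
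\[
\frac{\sigma^2}{2}f''(M)=\int(z-M)h'(z)\phi(M-z)\,\rd z=\int(z-M')h'(z)\phi(M-z)\,\rd z<0.
\]
Now suppose that $f+\theta f''$ is negative at some $x_1<M$ and at some $x_3>M$. Then $f''/f$ is smaller at $x_1$ and at $x_3$ than at $M$. Set
\[
c_y(x)=\frac{f(x+y)+f(x-y)}{2f(x)}=1+\frac{y^2}{2}\frac{f''(x)}{f(x)}+o(y^2),\qquad y\downarrow0.
\]
For small $y$ we have $c_y(x_1)\vee c_y(x_3)<c_y(M)<1$. This contradicts (iii) with $x_0=M$ and $c=c_y(M)$.
\end{proof}

We now define the two symmetrizations. Let $X$ have triplet $(\gamma,\sigma^2,\nu)$. For Borel sets $B\subset(0,\infty)$, put $\nu_+(B)=\nu(B)$ and $\nu_-(B)=\nu(-B)$. For $(s,t)$ in the triangle
\[
\cD=\{(s,t):s\geq0,\ t\geq0,\ s+t\leq1\},
\]
define a L\'evy measure $\nu_{s,t}$ by
\[
\nu_{s,t}(B)=(1-s)\nu_+(B)+s\nu_-(B),\qquad\nu_{s,t}(-B)=t\nu_+(B)+(1-t)\nu_-(B).
\]
For $\eps>0$, let $X^{\eps}_{s,t}$ have triplet $(\gamma,\sigma^2+\eps,\nu_{s,t})$. It belongs to $\cL$, or to $\cT$, whenever $X$ does. It is symmetric about $\gamma$ when $s+t=1$. Its law depends continuously on $(s,t)$, and converges weakly to that of $X$ as $(\eps,s,t)\to(0,0,0)$. Derivatives on the boundary of $\cD$ are understood as one-sided.

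\begin{lemma}\label{lem:deriv}
Fix $\eps>0$, and let $F$ be the cdf of $X^{\eps}_{s,t}$. Let $h$ be $F$ or any of its derivatives in $x$. Then $h$ is continuously differentiable in $(x,s,t)\in\R\times\cD$, and
\begin{align*}
\partial_sh(x)&=\int_0^\infty\big(h'(x-u)-h'(x)\ind\{u\leq1\}\big)\Delta(u)\,\rd u,\\
\partial_th(x)&=\int_0^\infty\big(h'(x+u)-h'(x)\ind\{u\leq1\}\big)\Delta(u)\,\rd u.
\end{align*}
\end{lemma}

\begin{proof}
Let $Y^1,\ldots,Y^4$ be independent L\'evy processes, where $Y^1,Y^3$ have triplet $(0,0,\nu_+)$ and $Y^2,Y^4$ have triplet $(0,0,\nu_-)$. Then
\[
X^{\eps}_{s,t}\stackrel{d}{=}\gamma+\sqrt{\sigma^2+\eps}\,N+Y^1_{1-s}+Y^2_s-Y^3_t-Y^4_{1-t}.
\]
So $F$ is obtained by applying four commuting convolution semigroups to a normal cdf. The latter has bounded derivatives of all orders. Hence all $x$-derivatives of $F$ are bounded and jointly continuous in $(x,s,t)$, and Dynkin's formula gives
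\begin{align*}
\partial_sh(x)&=-\int_0^\infty\big(h(x-z)-h(x)+(z\wedge1)h'(x)\big)\,(\nu_+-\nu_-)(\rd z),\\
\partial_th(x)&=\int_0^\infty\big(h(x+z)-h(x)-(z\wedge1)h'(x)\big)\,(\nu_+-\nu_-)(\rd z).
\end{align*}
These expressions are jointly continuous by dominated convergence. Now write
\[
h(x\pm z)-h(x)\mp(z\wedge1)h'(x)=\pm\int_0^z\big(h'(x\pm u)-h'(x)\ind\{u\leq1\}\big)\,\rd u
\]
and interchange the integrals. Fubini's theorem applies because $h'$ is Lipschitz and integrable, while $\nu_{\pm}((u,\infty))$ is bounded for $u\geq1$ and $\int_0^1u\,\nu_{\pm}((u,\infty))\,\rd u<\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with Theorem \ref{thm:sd}, which shows the method in its simplest form.

\subsection{Proof of Theorem \ref{thm:sd}}

If $\Delta\equiv0$, then $X$ is symmetric and there is nothing to prove. So assume that the continuous function $\Delta\geq0$ is positive on some interval. Fix $\eps>0$, and let $F$, $f$ and $\mu$ be the cdf, density and mean of $X^{\eps}_{s,t}$. Then
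\[
\mu=\gamma+(1-s-t)\int_1^\infty\Delta(u)\,\rd u.
\]
Set $P(s,t)=F(\mu)$. Lemma \ref{lem:deriv} and the chain rule give
\[
\partial_sP=\int_0^\infty\big(f(\mu-u)-f(\mu)\big)\Delta(u)\,\rd u,\qquad
\partial_tP=\int_0^\infty\big(f(\mu+u)-f(\mu)\big)\Delta(u)\,\rd u.
\]
The density $f$ is unimodal by (F1), and real analytic because of the Gaussian factor. It is therefore strictly monotone on each side of its mode $M$. If $\mu\leq M$ then $\partial_sP<0$, and if $\mu\geq M$ then $\partial_tP<0$. Consequently, the minimum of $P$ over $\cD$ is not attained at a point with $s+t<1$. On the edge $s+t=1$ we have $P=1/2$ by symmetry. Thus
\[
\PP(X+\sqrt\eps N\leq\EE[X])=P(0,0)\geq\tfrac12.
\]
Letting $\eps\downarrow0$ and applying the portmanteau theorem to the closed set $(-\infty,\EE[X]]$ completes the proof.

\subsection{Proof of Theorem \ref{thm:main}}

Let $F_0$, $f_0$, $m_0$ and $M_0$ be the cdf, density, median and mode of $X$. The same letters without a subscript refer to $X^{\eps}_{s,t}$. We start with three observations.
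\begin{itemize}
\item[(a)] The function $\Delta$ is real analytic on $(0,\infty)$, since $k(x)$ and $k(-x)$ are completely monotone. It is not identically zero, so it is positive except at isolated points of $(0,\infty)$.

\item[(b)] As $(\eps,s,t)\to(0,0,0)$, we have $F\to F_0$ uniformly, $m\to m_0$ and $M\to M_0$. The first two limits hold because $F_0$ is continuous and takes the value $1/2$ only once. For the third, $F_0$ is convex to the left, and concave to the right, of any limit point of $M$ in $[-\infty,\infty]$. Such a point is finite, because a cdf cannot be convex or concave on all of $\R$. It then equals $M_0$ by Lemma \ref{lem:shape}(i).

\item[(c)] Let $g$ be a probability density with median $x_0$, and let $y>0$ and $c\leq1$. Then $W_{y,c}g$ does not vanish a.e.\ on $(x_0,\infty)$, nor on $(-\infty,x_0)$. Indeed, in the first case $T(x)=\int_x^\infty g$ would satisfy $T(x+y)+T(x-y)=2cT(x)\leq2T(x)$ for $x\geq x_0$. The sequence $(T(x_0+ny))_{n\geq0}$ would be concave and non-negative, hence non-decreasing, although it starts at $1/2$ and tends to $0$. The second case follows by reflection.
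\end{itemize}

\medskip\noindent\emph{Step 1: van Zwet's condition.} For $\eps>0$, $(s,t)\in\cD$ and $y\geq0$, let
\[
H_\eps(s,t,y)=1-F(m+y)-F(m-y).
\]
By the implicit function theorem, $m$ is continuously differentiable in $(s,t)$, with $\partial_sm=-(\partial_sF)(m)/f(m)$, and similarly for $t$. Put
\begin{equation}\label{eq:c}
c=\frac{f(m+y)+f(m-y)}{2f(m)},\qquad\text{so that}\qquad W_{y,c}f(m)=0.
\end{equation}
The chain rule gives $\partial_sH_\eps=-W_{y,c}(\partial_sF)(m)$ and $\partial_tH_\eps=-W_{y,c}(\partial_tF)(m)$. We insert the formulas of Lemma \ref{lem:deriv}. The terms containing $\ind\{u\leq1\}$ cancel by \eqref{eq:c}, and we obtain
\begin{equation}\label{eq:dH}
\partial_sH_\eps=-\int_0^\infty W_{y,c}f(m-u)\Delta(u)\,\rd u,\qquad
\partial_tH_\eps=-\int_0^\infty W_{y,c}f(m+u)\Delta(u)\,\rd u.
\end{equation}
Also,
\begin{equation}\label{eq:dHy}
\partial_yH_\eps=f(m-y)-f(m+y).
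\end{equation}

We claim that
\begin{equation}\label{eq:H.nonneg}
H_\eps\geq0\quad\text{on }\cD\times[0,\infty).
\end{equation}
The function $H_\eps$ vanishes when $y=0$ and when $s+t=1$. It tends to $0$ as $y\to\infty$, uniformly on $\cD$, because the laws of $X^{\eps}_{s,t}$, $(s,t)\in\cD$, form a tight family. So if \eqref{eq:H.nonneg} fails, $H_\eps$ attains its minimum at a point with $y>0$ and $s+t<1$. At this point $\partial_sH_\eps\geq0$, $\partial_tH_\eps\geq0$ and $\partial_yH_\eps=0$.

By \eqref{eq:dHy} and unimodality, $f(m-y)=f(m+y)\leq f(m)$, so $c\leq1$. Lemma \ref{lem:shape}(iii) now shows that $W_{y,c}f\geq0$ on one of the two half-lines with endpoint $m$. The corresponding derivative in \eqref{eq:dH} is strictly negative, by (a) and (c). This contradiction proves \eqref{eq:H.nonneg}. Taking $s=t=0$ and letting $\eps\downarrow0$, we find that
\[
H_0(y):=1-F_0(m_0+y)-F_0(m_0-y)\geq0,\qquad y>0.
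\]

\medskip\noindent\emph{Step 2: strictness in \eqref{eq:main1}.} Suppose that $H_0(y_0)=0$ for some $y_0>0$. Let $(s_\eps,t_\eps,y_\eps)$ minimize
\[
H_\eps(s,t,y)+s^2+t^2+(y-y_0)^2
\]
over $\cD\times[0,\infty)$. Write $f_\eps$, $m_\eps$ and $c_\eps$ for $f$, $m$ and $c$ at this point. The minimum is at most $H_\eps(0,0,y_0)$, which tends to $0$ as $\eps\downarrow0$. By \eqref{eq:H.nonneg}, it follows that $(s_\eps,t_\eps,y_\eps)\to(0,0,y_0)$. For small $\eps$ the minimizer therefore satisfies
\begin{equation}\label{eq:first.order}
\partial_sH_\eps\geq-2s_\eps,\qquad\partial_tH_\eps\geq-2t_\eps,\qquad f_\eps(m_\eps-y_\eps)-f_\eps(m_\eps+y_\eps)=-2(y_\eps-y_0).
\end{equation}

We check that $c_\eps\leq1$ for all small $\eps$. If not, then along a sequence $\eps\downarrow0$ the value $f_\eps(m_\eps)$ is smaller than one of $f_\eps(m_\eps\pm y_\eps)$. Suppose that $f_\eps(m_\eps)<f_\eps(m_\eps-y_\eps)$, the other case being symmetric. By unimodality, $f_\eps$ is non-increasing on $[m_\eps,m_\eps+y_\eps]$, and by \eqref{eq:first.order} its oscillation on this interval tends to $0$. By (b), $F_0$ is then affine on $[m_0,m_0+y_0]$. Its slope is positive, because $F_0$ takes the value $1/2$ only once. This contradicts Lemma \ref{lem:shape}(i).

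Thus Lemma \ref{lem:shape}(iii) applies. Passing to a sequence, we may assume that $c_\eps\to c_0\in[0,1]$ and that $W_{y_\eps,c_\eps}f_\eps\geq0$ always on the same side of $m_\eps$. Suppose that it is the right side; for the left side, use $s$ in place of $t$. By \eqref{eq:dH} and \eqref{eq:first.order},
\[
0\leq\int_0^\infty W_{y_\eps,c_\eps}f_\eps(m_\eps+u)\Delta(u)\,\rd u\leq2t_\eps\to0,
\]
and the integrand is non-negative. Let $J\subset(0,\infty)$ be a compact interval on which $\Delta>0$. Then
\[
\int_JW_{y_0,c_0}f_0(m_0+u)\,\rd u=\lim_{\eps\downarrow0}\int_JW_{y_\eps,c_\eps}f_\eps(m_\eps+u)\,\rd u=0.
\]
The first equality follows from (b), since both integrals are linear combinations of values of the cdfs. By (a), we conclude that $W_{y_0,c_0}f_0=0$ a.e.\ on $(m_0,\infty)$, contrary to (c). This proves \eqref{eq:main1}.

\medskip\noindent\emph{Step 3: the mode.} We have $M\leq m$ for all $\eps>0$ and $(s,t)\in\cD$. Otherwise \eqref{eq:dHy} and Lemma \ref{lem:shape}(i) would give $H_\eps(s,t,y)<0$ for $0<y<M-m$. Hence $M_0\leq m_0$ by (b), and
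\[
K_\eps(s,t):=\tfrac12-F(M)\geq0\quad\text{on }\cD.
\]
Since $f''(M)<0$, and since a strict local maximum of a unimodal density is its mode, the implicit function theorem applies to the equation $f'(M)=0$. It shows that $M$ is continuously differentiable in $(s,t)$, with $\partial_sM=-(\partial_sf')(M)/f''(M)$, and similarly for $t$. Let $\theta=-f(M)/f''(M)>0$ and $V=f+\theta f''$, so that $V(M)=0$. Then $\partial_sK_\eps=-(\partial_sF)(M)-\theta(\partial_sf')(M)$, and likewise for $t$. Lemma \ref{lem:deriv} gives
\begin{equation}\label{eq:dK}
\partial_sK_\eps=-\int_0^\infty V(M-u)\Delta(u)\,\rd u,\qquad
\partial_tK_\eps=-\int_0^\infty V(M+u)\Delta(u)\,\rd u.
\end{equation}

Suppose that $M_0=m_0$. Then $K_\eps(0,0)\to0$ as $\eps\downarrow0$. Let $(s_\eps,t_\eps)$ now minimize $K_\eps(s,t)+s^2+t^2$ over $\cD$, and attach the subscript $\eps$ to quantities evaluated there. As in Step 2, $(s_\eps,t_\eps)\to(0,0)$, and for small $\eps$ we have $\partial_sK_\eps\geq-2s_\eps$ and $\partial_tK_\eps\geq-2t_\eps$ at the minimizer.

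By Lemma \ref{lem:shape}(iv), there are a sign $\omega\in\{-1,1\}$ and a sequence $\eps\downarrow0$ along which $V_\eps(M_\eps+\omega u)\geq0$ for all $u>0$. We may also assume that $\theta_\eps/(1+\theta_\eps)\to p\in[0,1]$. By \eqref{eq:dK},
\[
0\leq\int_0^\infty\frac{V_\eps(M_\eps+\omega u)}{1+\theta_\eps}\,\Delta(u)\,\rd u\leq2(s_\eps+t_\eps)\to0.
\]
By (b), $f_\eps(M_\eps+\cdot)\to f_0(m_0+\cdot)$ in the sense of distributions. It follows that the distribution
\[
\Lambda=(1-p)f_0+pf_0''
\]
vanishes on the open set $\Omega=\{m_0+\omega u:u>0,\ \Delta(u)>0\}$.

If $\Lambda$ vanishes on an open half-line, then so does $f_0$. This is clear for $p=0$. For $p>0$, the function $f_0$ is concave, non-negative and integrable on that half-line, and hence is zero there.

By (a), $\Omega$ is dense in the half-line $m_0+\omega(0,\infty)$. By Lemma \ref{lem:shape}(ii), $\Lambda$ is a continuous function outside a bounded set. So $\Lambda$, and with it $f_0$, vanishes on some half-line, and $X$ is bounded on one side. An infinitely divisible law that is bounded on one side has no jumps towards that side \cite[Theorem 24.7]{sato}. Hence one of $\nu_+$ and $\nu_-$ is zero. Since $\Delta\geq0$ and $\Delta\not\equiv0$, we must have $\nu_-=0$ and $\nu_+\neq0$. A non-zero completely monotone function is strictly positive, so $\Delta(u)=\nu_+((u,\infty))>0$ for all $u>0$. Therefore $\Omega$ is the whole half-line $m_0+\omega(0,\infty)$, and $f_0$ vanishes on it. This is impossible, because $F_0(m_0)=1/2$. We have proved \eqref{eq:main2}.

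\medskip\noindent\emph{Step 4: the mean.} Integrating \eqref{eq:main1} gives $\EE[(X-m_0)^+]\geq\EE[(X-m_0)^-]$. If $\EE[X]$ is defined, the right-hand side must therefore be finite, and
\[
\EE[X]-m_0=\int_0^\infty H_0(y)\,\rd y>0.
\]
This completes the proof.

\subsection{Proof of Corollary \ref{cor:iff}}

The variable $L_t$ belongs to $\cT$ and has L\'evy measure $t\nu$. So \eqref{eq:S} implies \eqref{eq:vz} for $L_t$, either by Theorem \ref{thm:main} or by symmetry.

Conversely, suppose that every $L_t$ satisfies \eqref{eq:vz}, and let $0<\delta<u$. Since $\Med(L_t)\to0$ as $t\downarrow0$, we have $\PP(L_t>u-\delta)\geq\PP(L_t<-u-\delta)$ for small $t$. As $\nu$ has no atoms, $t^{-1}\PP(\pm L_t>x)\to\nu_{\pm}((x,\infty))$ for every $x>0$ \cite[Corollary 8.9]{sato}. Hence $\nu_+((u-\delta,\infty))\geq\nu_-((u+\delta,\infty))$, and \eqref{eq:S} follows on letting $\delta\downarrow0$.

\subsection{Proof of Corollary \ref{cor:examples}}

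In part 1 we have $k(\pm x)=C(1\pm\beta)x^{-\alpha}$ for $x>0$, with $C>0$. In part 2 we have $\nu_-=0$ and $\nu_+\neq0$. In part 5 we have
\[
k(\pm x)=2\delta\sum_{j\geq0}e^{-((2j+1)\pi\mp b)x/a},\qquad x>0.
\]
In these three cases, and in part 4, the functions $k(\pm x)$ are completely monotone and $k(x)>k(-x)$ for $x>0$. This is sufficient.

For part 3, let $G\sim\Gamma(r,1)$ and $G'\sim\Gamma(r,1)$ be independent. The identity $(1-\ii av)(1+\ii bv)=1-\ii(a-b)v+abv^2$ shows that
\begin{equation}\label{eq:vg}
aG-bG'\stackrel{d}{=}(a-b)G+\sqrt{2abG}\,N,\qquad a,b\geq0.
\end{equation}
For any $w>0$ we can choose $a,b>0$ with $a-b=\beta w$ and $2ab=w$. So if $Z$ is a positive linear combination of independent gamma variables, then $X-\mu$ is distributed as a real linear combination of such variables. Every GGC is a weak limit of such $Z$, so $X\in\cT$ by (F2). Let $\nu_Z\neq0$ be the L\'evy measure of $Z$. By \cite[Theorem 30.1]{sato}, the L\'evy density of $X$ is
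\[
e^{\beta x}\int_0^\infty\frac{1}{\sqrt{2\pi z}}\exp\left(-\frac{x^2}{2z}-\frac{\beta^2z}{2}\right)\nu_Z(\rd z),
\]
which is larger at $x>0$ than at $-x$. The GH distributions arise when $Z$ is generalized inverse Gaussian, with the gamma and inverse gamma laws as limiting cases. All of these are GGC \cite{h79}.

For part 6, diagonalization gives
\begin{equation}\label{eq:quad}
Q_A\stackrel{d}{=}\sum_i(2\lambda_i^+G_i-2\lambda_i^-G_i'),\qquad G_i,G_i'\sim\Gamma(1/2,1)\text{ independent}.
\end{equation}
Thus $Q_A\in\cT$, and its L\'evy measure is symmetric only if the two lists coincide. Fix $u>0$. Then
\[
\nu_{\pm}((u,\infty))=\frac12\sum_{i:\lambda_i^{\pm}>0}\psi(\log\lambda_i^{\pm}),\qquad\psi(x)=\int_{ue^{-x}/2}^\infty\frac{e^{-z}}{z}\,\rd z.
\]
Since $\psi'(x)=\exp(-ue^{-x}/2)$, the function $\psi$ is positive, increasing and convex. Let $q$ be the number of negative eigenvalues. The hypothesis implies that $(\log\lambda_i^+)_{i\leq q}$ is finite and weakly majorizes $(\log\lambda_i^-)_{i\leq q}$. Sums of an increasing convex function respect weak majorization \cite[Proposition 4.B.2]{moa}, and so \eqref{eq:S} holds.

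Finally, $k$ and $\Delta$ are additive under independent sums, which gives part 7.

\subsection{Proof of Theorem \ref{thm:bounds}}

We use the following result of Gaunt and Ouimet \cite[Corollary 2.3]{go26}, with their parameters $(r,\theta)$ equal to $(2\rho,d/2)$. If $S\sim\Gamma(\rho,1)$ and $\eta>0$, then
\begin{equation}\label{eq:go}
\Med\big(dS+\eta\sqrt{2S}\,N\big)>d\left(\rho-\tfrac12\right),
\end{equation}
and for $\rho>1/2$ the left-hand side tends to the right-hand side as $\eta\to\infty$. By \eqref{eq:vg}, this limit shows that the constant $1/2$ is best possible. The limit stated after \eqref{eq:cr} does the same for $1/3$.

Let $x=-d/3$ if all the $b_i$ vanish, and let $x=-d/2$ otherwise. It suffices to prove that $\PP(X-\EE[X]\leq x)<1/2$. Fix $0<\eps<d$, and consider
\[
Y=\sqrt\eps N+\sum_{i=1}^n\big(\alpha_i(S_i-\rho_i)-\beta_i(S_i'-\rho_i)\big),
\]
where $S_i,S_i'\sim\Gamma(\rho_i,1)$ are independent and $\Gamma(0,1)$ means the point mass at $0$. The parameters range over the compact set
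\begin{equation}\label{eq:params}
0\leq\rho_i\leq r_i,\qquad0\leq\beta_i\leq b_i,\qquad\eps\leq\alpha_i\leq\beta_i+d,\qquad i=1,\ldots,n.
\end{equation}
Let $F$ and $f$ be the cdf and density of $Y$. The density is unimodal and real analytic, so it is strictly monotone on each side of its mode $M$. Define
\[
q(a)=f(x)-\EE[f(x-a\cE)],\qquad a\in\R.
\]
The logarithm of the characteristic function of $\alpha(S_i-\rho_i)$ is $\rho_i\int_0^{\alpha}\ii v\big((1-\ii av)^{-1}-1\big)\rd a$, for any real $\alpha$. The Gaussian factor allows us to differentiate the Fourier inversion formula for $F$, and we obtain
\begin{equation}\label{eq:dF}
\begin{gathered}
\partial_{\alpha_i}F(x)=\rho_iq(\alpha_i),\qquad\partial_{\beta_i}F(x)=-\rho_iq(-\beta_i),\\
\partial_{\rho_i}F(x)=\int_0^{\alpha_i}q(a)\,\rd a\quad\text{when }\beta_i=0.
\end{gathered}
\end{equation}

Choose parameters that maximize $F(x)$ subject to \eqref{eq:params}. We claim that they satisfy
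\begin{equation}\label{eq:extreme}
\rho_i(\beta_i+d-\alpha_i)=0,\qquad i=1,\ldots,n.
\end{equation}
Suppose instead that $\rho_i>0$ and $\alpha_i<\beta_i+d$ for some $i$. As $\alpha_i$ can be increased, \eqref{eq:dF} gives $q(\alpha_i)\leq0$. This forces $x>M$, and hence $q(a)>0$ for all $a<0$. If $\beta_i$ were positive, decreasing it would increase $F(x)$. So $\beta_i=0$.

Since $x>M$, the function $g(u)=f(x)-f(x-u)$ is negative on some interval $(0,u_0)$ and positive on $(u_0,\infty)$. Therefore
\[
ae^{u_0/a}q(a)=\int_0^\infty g(u)e^{-(u-u_0)/a}\,\rd u
\]
is strictly increasing in $a>0$. It follows that $q(a)<0$ for $0<a<\alpha_i$. By \eqref{eq:dF}, decreasing $\rho_i$ then increases $F(x)$. This contradiction proves \eqref{eq:extreme}.

The choice $(\rho_i,\alpha_i,\beta_i)=(r_i,a_i\vee\eps,b_i)$ satisfies \eqref{eq:params}, and the corresponding $Y$ converges in law to $X-\EE[X]$ as $\eps\downarrow0$. Along a sequence $\eps\downarrow0$, the maximizing parameters converge to a limit that satisfies \eqref{eq:extreme}. Let $Y^*$ be the variable $Y$ with these limiting parameters and $\eps=0$. Each of $X-\EE[X]$ and $Y^*$ either is zero or has a density, so neither has an atom at $x$. Hence
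\[
\PP(X-\EE[X]\leq x)\leq\PP(Y^*\leq x).
\]

It remains to show that $\PP(Y^*\leq x)<1/2$. Let $\rho=\sum_i\rho_i$. If $\rho=0$, the probability is zero. Otherwise put $S=\sum_iS_i\sim\Gamma(\rho,1)$ and $B=\sum_i\alpha_i\beta_iS_i/S$. The vector $(S_i/S)_i$, and hence $B$, is independent of $S$. By \eqref{eq:vg} and \eqref{eq:extreme},
\[
Y^*\stackrel{d}{=}d(S-\rho)+\sqrt{2BS}\,N.
\]
Conditionally on $B$, the probability that the right-hand side is at most $x$ is less than $1/2$. This follows from \eqref{eq:cr} when $B=0$. It follows from \eqref{eq:go} when $B>0$, a case that can occur only if some $b_i$ is positive, so that $x=-d/2$. Taking expectations completes the proof.

\subsection{Proof of Corollary \ref{cor:quad}}

Apply Theorem \ref{thm:bounds} to \eqref{eq:quad}, with any $d>2\max_i(\lambda_i^+-\lambda_i^-)$. This maximum is non-negative, because both lists end in zeros. Letting $d$ decrease to its lower limit gives the upper bound on $\tr A-\Med(Q_A)$. Replacing $A$ by $-A$ gives the lower bound. If $A$ is positive semidefinite, the last assertion follows from the second part of Theorem \ref{thm:bounds} with $d=2\lambda_1^+$, together with part 2 of Corollary \ref{cor:examples}.

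\end{document}
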